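\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\hHe}{\widehat H_{\rm eff}}
\begin{document}
\title{The truncated Bogoliubov Hamiltonian at fixed density: spectrum, gap and vacuons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known diagonalization of the truncated Hamiltonian $H_c$ of $N$ interacting bosons treats the pairs of modes $\pm\bk$ as independent, although they all draw on one condensate. We solve the coupled problem at fixed density and fixed interaction, in any dimension. For potentials with a nonnegative, decaying Fourier transform, no smallness is assumed. Every level with excitation energy $X\le cN$ is determined, with its multiplicity, up to an error $O((1+X)^{3/2}N^{-1/2})$. This includes the term of order one in the ground state energy. The excitations are \emph{quasiphonons}, with a self-consistent dispersion, and momentless \emph{vacuons}, whose frequencies follow from an explicit rank-two problem. We prove that $H_c$ has a gap which survives the thermodynamic limit, as variational calculations had suggested. At most one vacuon can separate from the two-quasiphonon continuum, and for some potentials one does. For finite-range potentials the Bragg spectrum is one line plus a continuum, without the vacuon sidebands predicted earlier.
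\end{abstract}

Consider $N$ spinless bosons of mass $M$ in a periodic $d$-dimensional cube of volume $V$, at density $\rho=N/V$. Let $\T(k)=\hbar^2k^2/2M$ and let $v(\bk)$ be the Fourier transform of the pair potential $u$. Bogoliubov's theory \cite{Bog} starts from
\begin{equation}
H_{bos}=\sum_\bk\T\,b^\dagger_\bk b_\bk+\frac1{2V}\sum_{\bk_1,\bk_2,\bq}v(\bq)\,b^\dagger_{\bk_2-\bq}b^\dagger_{\bk_1+\bq}b_{\bk_1}b_{\bk_2}
\end{equation}
and makes two approximations. The first is the number-conserving truncation
\begin{equation}\label{Hc}
H_c=E_{in}+\sum_{\bk\ne\bz}\Big[\T+\frac{N_{in}}Vv\Big]b^\dagger_\bk b_\bk+\frac1{2V}\sum_{\bk\ne\bz}v\Big[b^\dagger_\bk b^\dagger_{-\bk}b_\bz^2+\text{h.c.}\Big],
\end{equation}
where $E_{in}=v(\bz)N^2/2V$ and $N_{in}=b^\dagger_\bz b_\bz$. The second replaces $b_\bz$ by $\sqrt N$, and gives free quasiphonons (QPs) of energy $\epsilon=\sqrt{\T(\T+2\rho v)}$. Our subject is the spectrum of $H_c$ without the second approximation, in the thermodynamic limit (TL) $N\to\infty$ at fixed $\rho$ and $v$.

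Ferrari \cite{Fer,Fer2} approached this problem by diagonalizing, in the TL, the part of $H_c$ that involves the three modes $\bz,\pm\bk$, and summing over $\bk$. He found excitation energies $\epsilon(k)(|\eta|+2S)$, where $\eta$ counts QPs and $S$ counts momentless quanta, which he named vacuons. The corresponding states are Bogoliubov states with $S+|\eta|$ quanta in one of the modes $\pm\bk$ and $S$ in the other. However, the three-mode operators do not commute. One pair of modes leaves the condensate fraction unchanged, but all of them together do not, and we shall see that this changes the excitation energies at order one.

Ettouhami \cite{Ett} had already stressed this coupling. A variational calculation led him to a self-consistent dispersion with a gap, similar to that of Girardeau and Arnowitt \cite{GA} (see also \cite{CDZ}). Trial states, however, cannot prove that a gap exists. At fixed $N$, and up to a constant, $H_c$ is also the model of Angelescu, Verbeure and Zagrebnov \cite{AVZ}, whose thermodynamics was solved by Adams and Bru \cite{AB,BZ}. A dispersion of the same form enters their formula for the pressure, but that formula controls energies only up to $o(V)$. Pizzo \cite{Piz} constructed the ground state of the three-mode system at large fixed density. For $H_{bos}$, the spectrum is known in mean-field limits \cite{Sei,LNSS,DN} and in the Gross--Pitaevskii and nearby scalings \cite{BBCS}, none of which keeps both density and interaction fixed. For the fermionic analogue of $H_c$, the reduced BCS Hamiltonian, Hainzl and Panza \cite{HP} recently obtained the ground state energy up to $O(1)$. To my knowledge, no proof has been given of the excitation spectrum of $H_c$ in the TL, or of its gap.

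\bigskip

We assume that $v$ is real, even, continuous and not identically zero, and that
\begin{equation}\label{hyp}
|v(\bk)|\le C(1+k)^{-p}\ \text{ for some }p>d/2,\qquad \T+4\rho v\ge0 .
\end{equation}
The second condition holds at \emph{every} density if $v\ge0$. It holds at low density whenever $v(\bz)>0$, hence for repulsive $u$. Positive constants $c,C$ depend only on $v,\rho,M,d$, and $N$ is always large enough. We write $\int F$ for $V^{-1}\sum_{\bk\ne\bz}F(\bk)$, which becomes $\int F\,\mathrm d\bk/(2\pi)^d$ in the TL, and $\sum'$ for a sum over one member of each pair $\pm\bk\ne\bz$.

For $0<\rho_0\le\rho$ and $\gamma>0$, define the functions of $\bk$
\begin{equation}\label{defs}
a=\T+\gamma,\quad a'=a+2\rho_0v,\quad E=\sqrt{aa'},\quad w=\sqrt{\frac a{a'}},\quad n=\frac{(1-w)^2}{4w}.
\end{equation}
The two parameters are fixed by self-consistency equations of the type used in \cite{Ett,AB}:
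\begin{equation}\label{sc}
\gamma=\frac12\int v(1-w),\qquad \rho=\rho_0+\int n .
\end{equation}
On the space of sequences indexed by the pairs $\pm\bk$, let $\omega$ be multiplication by $2E$, and put
\begin{equation}\label{Omega}
f=\frac{\rho_0v}{E\sqrt V},\qquad g=\frac{av}{E\sqrt V},\qquad \Omega^2=\omega^2+2\,\omega^{1/2}(fg^T+gf^T)\,\omega^{1/2}.
\end{equation}
We shall see that $\Omega^2>0$. Let $\Omega_1\le\Omega_2\le\dots$ be the eigenvalues of $\Omega$. The main result, stated precisely in (A) below, is that up to a vanishing error the levels of $H_c$ are
\begin{equation}\label{levels}
E_{in}+Ve+e_1+\underbrace{{\sum_\bk}'E(\bk)|\eta_\bk|+\sum_j\Omega_js_j}_{X}\qquad(\eta_\bk\in\mathbb Z,\ s_j=0,1,\dots),
\end{equation}
where
\begin{gather}
e=\int\T n-\rho_0\gamma,\qquad e_1=-\frac{\rho_0}4\int\frac{v^2}E+\frac1{2\pi}\int_0^\infty\ln D(iy)\,\mathrm dy,\label{e}\\
D=(1+\Pi_1)^2-\Pi_0\Pi_2,\qquad\Pi_l(z)=2\rho_0\int\frac{v^2a^l}{E(4E^2-z^2)}.\label{D}
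\end{gather}
The proof follows the general plan of \cite{Sei,LNSS}: bound the number of excitations, then compare with a quadratic operator by the min-max principle. The difficulty here is that a finite fraction of the particles lies outside the condensate, while the coupling between modes is neither small nor of definite sign. It is overcome by a scalar inequality, which we derive first and then turn into an operator bound.

\bigskip

\emph{The first step is to solve eqs.~\eqref{sc}.} By \eqref{hyp}, $a'\ge a/2$, so $t:=1/w\ge2^{-1/2}$ and $a'+E\ge a$. From \eqref{defs},
\begin{equation}\label{sigma}
\sigma:=\frac{\rho_0}2v(1-w)=an(1+t)=\frac{\rho_0^2v^2}{E(1+t)}\le\frac{\rho_0^2v^2}a .
\end{equation}
The first of eqs.~\eqref{sc} reads $\int\sigma=\rho_0\gamma$. At fixed $\rho_0$, $\int\sigma$ is positive, continuous and nonincreasing in $\gamma$, since $|1-w|$ decreases with $a$. There is thus exactly one root $\gamma(\rho_0)$, and it is continuous in $\rho_0$. At this root, $\sigma\ge\gamma n$ gives $0<\int n\le\rho_0$. By the intermediate value theorem, eqs.~\eqref{sc} have a solution, and every solution has $\rho/2\le\rho_0<\rho$.

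Fix a solution. For $0\le\lambda\le\rho/\rho_0$ and $y>0$, put $a_\lambda=\T+\lambda\gamma$, $a'_\lambda=a_\lambda+2\lambda\rho_0v$ and
\[
F_\lambda(y)=a_\lambda\frac{(1-y)^2}{4y}+\lambda\rho_0v\,\frac{y-1}2=\frac14\Big(\frac{a_\lambda}y+a'_\lambda y-a_\lambda-a'_\lambda\Big).
\]
Since $a_\lambda a'-a'_\lambda a=2\rho_0v\T(1-\lambda)$, we have
\begin{gather*}
F_\lambda(w)-\min F_\lambda=\frac{\big(\sqrt{a_\lambda a'}-\sqrt{a'_\lambda a}\big)^2}{4E}=(\lambda-1)^2R_\lambda,\\
R_\lambda=\frac{\rho_0^2v^2\T^2}{E\big(\sqrt{a_\lambda a'}+\sqrt{a'_\lambda a}\big)^2}.
\end{gather*}
Now use $a\ge\T$, $a_\lambda\ge\T$, $a'_\lambda\ge\T/2$ and $a'=t^2a$:
\begin{equation}\label{R}
R_\lambda\le\frac{1+t}{(t+2^{-1/2})^2}\,\sigma\le\frac78\,\sigma .
\end{equation}
The last bound holds because the fraction decreases in $t$ and equals $(1+2^{-1/2})/2$ at $t=2^{-1/2}$. Summing over $\bk$ gives the basic inequality
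\begin{equation}\label{key}
\int F_\lambda(w)-\int\min F_\lambda\le\frac78\,\rho_0\gamma\,(\lambda-1)^2 .
\end{equation}
What matters is that the constant is smaller than 1.

Uniqueness follows. Mark a second solution by bars and take $\lambda=\bar\rho_0/\rho_0$. Eqs.~\eqref{sc} give $\int F_\lambda(\bar w)-\int F_\lambda(w)=\bar e-e-\rho_0\gamma(\lambda-1)^2$, so $\bar e-e\ge\rho_0\gamma(\lambda-1)^2/8$. Exchanging the two solutions forces $\lambda=1$, and then $\bar\gamma=\gamma$.

All this holds both at finite $V$ and in the TL. By \eqref{sigma}, $\gamma^2\le\rho\int v^2\le C$. Hence $\sigma,n\ge c$ on a ball where $v\ne0$, and therefore
\begin{equation}\label{unif}
\gamma\ge c,\qquad\rho-\rho_0\ge c,\qquad c\le w\le C,\qquad ca\le E\le Ca,
\end{equation}
uniformly in $V$. The integrands in \eqref{sc} are continuous and $O(v^2)$, so their Riemann sums converge. By compactness and uniqueness, $\rho_0$ and $\gamma$ converge to their TL values.

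\bigskip

\emph{The second step is an exact rewriting of $H_c$.} As in \cite{GA,LNSS}, we omit the occupation number of the zero mode. This identifies the $N$-particle space with the subspace $N_{out}\le N$ of the Fock space over $\bk\ne\bz$. Let $P$ project on this subspace, whose vectors we call physical. The Bose operators of the Fock space are $\beta_\bk$, with $N_{out}=\sum\beta^\dagger_\bk\beta_\bk$ and $N_{in}=N-N_{out}$. Put
\[
K=\sum\T\beta^\dagger_\bk\beta_\bk,\qquad Q=\frac12\sum v\,\beta_\bk\beta_{-\bk},\qquad Y=\sum v\,\beta^\dagger_\bk\beta_\bk+Q+Q^\dagger .
\]
The pair creation term of $H_c$ becomes $Q^\dagger\sqrt{N_{in}(N_{in}-1)}/V$. With braces denoting the anticommutator,
\begin{gather*}
H_c-E_{in}=P\Big[K+\frac{\{N_{in},Y\}}{2V}\Big]P+J,\\
J=\frac1VP\big[Q^\dagger\ell(N_{in})+\ell(N_{in})Q\big]P .
\end{gather*}
Here $\ell(m)=\sqrt{m(m-1)}-(m-1)$ for $m\ge2$, and $\ell=0$ otherwise. For $m\ge0$ one has $0\le1/2-\ell(m)\le1/(m+1)$.

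Define $B_\bk$ by
\begin{equation}
\beta_\bk=w_+B_\bk+w_-B^\dagger_{-\bk},\qquad w_\pm=\tfrac12\big(w^{1/2}\pm w^{-1/2}\big).
\end{equation}
Then $w_-^2=n$, $(w_++w_-)^2=w$ and $2w_+w_-=-\rho_0v/E$. Since $\sum n<\infty$, the $B_\bk$ have a vacuum in the Fock space. Denote averages in it by $\langle\cdot\rangle_0$. Eqs.~\eqref{sc} say that $\langle N_{in}\rangle_0=\rho_0V$ and $\langle Y\rangle_0=-\gamma V$. We introduce
\begin{gather*}
\xi=\frac{N_{in}-\rho_0V}{\sqrt V},\qquad\zeta=\frac{Y+\gamma V}{\sqrt V},\qquad\kappa=\frac\gamma{\rho_0},\\
\cN=\sum B^\dagger_\bk B_\bk,\qquad H_0=\sum E\,B^\dagger_\bk B_\bk .
\end{gather*}
The quadratic operator $K_\lambda=K+\lambda(\gamma N_{out}+\rho_0Y)$ has lowest eigenvalue $V\int\min F_\lambda$ and average $\langle K_\lambda\rangle_0=V\int F_\lambda(w)$. Moreover $K_1-\langle K_1\rangle_0=H_0$. Substitution gives the identity
\begin{equation}\label{exact}
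H:=H_c-E_{in}-Ve=P\big[H_0+\tfrac12\{\xi,\zeta\}\big]P+J .
\end{equation}
With $x=(\lambda-1)\rho_0\sqrt V$, we also have $K_\lambda-\langle K_\lambda\rangle_0=H_0+x(\zeta-\kappa\xi)$. Thus \eqref{key} becomes
\begin{equation}\label{keyop}
H_0+x(\zeta-\kappa\xi)+\tfrac78\kappa x^2\ge0\qquad\text{for }-\rho_0\sqrt V\le x\le(\rho-\rho_0)\sqrt V .
\end{equation}
This interval contains all physical values of $\xi$.

A few elementary estimates will be used repeatedly. For $G=\sum y_\bk B_\bk B_{\bq-\bk}$, the Schwarz inequality gives
\[
|\langle\phi,G\psi\rangle|^2\le\sum|y_\bk|^2\|B_\bk^\dagger\phi\|^2\,\langle\psi,\cN\psi\rangle\le\big\langle\phi,(\|y\|_2^2+\|y\|_\infty^2\cN)\phi\big\rangle\langle\psi,\cN\psi\rangle .
\]
Since $G$ lowers $\cN$ by exactly 2, we may apply this on each eigenspace of $\cN$:
\begin{equation}\label{pair}
\|G\psi\|+\|G^\dagger\psi\|\le C\|y\|_2\|(\cN+1)^{1/2}\psi\|+C\|y\|_\infty\|(\cN+1)\psi\| .
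\end{equation}
The same holds with $\beta,N_{out}$ in place of $B,\cN$.

In either set of variables, the pair coefficients of $N_{out},K,Q,Y,\cN,H_0$ are $O(|v|)$, so $\|y\|_2\le C\sqrt V$ and $\|y\|_\infty\le C$. It follows that, at fixed $V$, the operators $H_0$ and $K+N_{out}$ are bounded relative to each other. Their common domain is invariant under bounded functions of $N_{out}$, and all vectors below belong to it. We set $\|\psi\|_s=\|(H_0+1)^s\psi\|$ for $s=1/2,\,1$, and note that $\cN\le CH_0$. It also follows that
\begin{equation}\label{CV}
Q,\ Q^\dagger,\ Y,\ \cN\ \text{ have norm at most $CV$ on the subspace }N_{out}\le N+2 .
\end{equation}
In particular $\|J\|\le C$. Also, $H$ is a bounded perturbation of $K$ on the physical space, so its spectrum is discrete.

Let $Z$ be any of $\xi$, $\zeta$ and $(Q-\langle Q\rangle_0)/\sqrt V$. Its normal-ordered expression in the $B_\bk$ has no constant term, so
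\begin{equation}\label{Z}
\|Z\psi\|\le C\|(\cN+1)^{1/2}\psi\|+CV^{-1/2}\|(\cN+1)\psi\| .
\end{equation}
If $\psi$ is physical, $\cN\psi$ has $N_{out}\le N+2$. The compression of $\cN$ to that subspace lies between $0$ and $CV$, so $\|\cN\psi\|^2\le CV\langle\psi,\cN\psi\rangle$. Therefore
\begin{equation}\label{Zphys}
\|Z\psi\|\le C\|\psi\|_{1/2}\qquad(\psi\text{ physical}).
\end{equation}

Finally, let $P_*$ project on $N_{out}\ge N-1$, where $\xi^2\ge cV$. Split any $\phi$ into the parts $\phi_<$ with $\cN\le V$ and $\phi_>$ with $\cN>V$. Since $\xi$ changes $\cN$ by $0$ or $\pm2$, two applications of \eqref{Z} give $\|\xi^2\phi_<\|\le C\|\phi\|_1$. Also $\|\phi_>\|\le C\|\phi\|_1/V$. This proves the first of the bounds
\begin{equation}\label{cut}
\|(1-P)\phi\|\le\|P_*\phi\|\le\frac CV\|\phi\|_1,\qquad\|P\phi\|_1\le C\|\phi\|_1 .
\end{equation}
The second follows from the first, because $[H_0,P]=\rho_0[(1-P)Q^\dagger P-PQ(1-P)]$ satisfies
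\begin{equation}\label{comm}
\|[H_0,P]\phi\|\le CV\|P_*\phi\| .
\end{equation}

\bigskip

\emph{The third step is to show that $H$ controls $H_0$.} If $x$ could be replaced by the operator $\xi$ in \eqref{keyop}, we would get $H_0+\xi\zeta\ge\kappa\xi^2/8$. We justify this, up to constants, by localizing $\xi$. Hainzl and Panza \cite{HP} localize the BCS pair field on the same scale.

Suppose $x$ lies outside the interval in \eqref{keyop}, within distance 1 of it. Then $x^2\ge cV$ by \eqref{unif}. Moving $x$ to the nearest endpoint changes $xP(\zeta-\kappa\xi)P$ by at most $C\sqrt V\le\kappa x^2/16$. Consequently
\begin{equation}\label{keyext}
P\big[H_0+x(\zeta-\kappa\xi)+\tfrac{15}{16}\kappa x^2\big]P\ge0
\end{equation}
for every $x$ within distance 1 of a physical value of $\xi$.

Take a smooth, real, even function $\chi$, supported in $[-1,1]$ and normalized in $L^2$. Multiply \eqref{keyext} on both sides by $\chi(\xi-x)$ and integrate over $x$. Between eigenspaces $\xi=y$ and $\xi=y'$, the relevant integrals are
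\begin{gather*}
\int\chi(y-x)\chi(y'-x)\,\mathrm dx=:\theta(y-y'),\\
\int x\,\chi(y-x)\chi(y'-x)\,\mathrm dx=\frac{y+y'}2\,\theta(y-y'),
\end{gather*}
and $\int x^2\chi(y-x)^2\mathrm dx\le y^2+1$. Only $y-y'=0,\pm2/\sqrt V$ occur. We have $\theta(0)=1$ and $\tau:=1-\theta(2/\sqrt V)=O(1/V)$. The result is
\[
P\Big[H_0+\tfrac12\{\xi,\zeta\}-\tau\frac{\{N_{in},Q+Q^\dagger\}}{2V}-\frac\kappa{16}\xi^2+\kappa\Big]P\ge0 .
\]
The term with $\tau$ is $O(1)$ by \eqref{CV}. Hence $H\ge\kappa\xi^2/16-C$.

On the other hand, \eqref{exact} and \eqref{Zphys} give, for a physical unit vector,
\[
\langle H\rangle\ge\langle H_0\rangle-C\|\xi\psi\|\,\|\psi\|_{1/2}-C\ge\tfrac12\langle H_0\rangle-C\langle\xi^2\rangle-C .
\]
Combining the two bounds, we find a constant $C_0$ such that $\widehat H=H+C_0$ satisfies $\widehat H\ge1$ and
\begin{equation}\label{coer}
\langle\psi,\widehat H\psi\rangle\ge c\|\psi\|_{1/2}^2\qquad(\psi\text{ physical}).
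\end{equation}
A state of bounded excitation energy thus contains a bounded mean number of $B$ quanta, however large the box.

We also need the second moment. By \eqref{CV}, $\|[\xi,[\xi,H]]\|\le C$. Using \eqref{coer} and \eqref{Zphys} for the physical vector $\xi\psi$,
\begin{align}
c\|\xi\psi\|_{1/2}^2\le\langle\xi\psi,\widehat H\xi\psi\rangle&=\mathrm{Re}\langle\xi^2\psi,\widehat H\psi\rangle-\tfrac12\langle\psi,[\xi,[\xi,H]]\psi\rangle\nonumber\\
&\le C\|\xi\psi\|_{1/2}\|\widehat H\psi\|+C\|\psi\|^2 .\label{dc}
\end{align}
So $\|\xi\psi\|_{1/2}\le C\|\widehat H\psi\|$, and by \eqref{Zphys} the same bound holds for $\|\xi^2\psi\|$ and $\|\zeta\xi\psi\|$. Since $\frac12\{\xi,\zeta\}=\zeta\xi+(Q-Q^\dagger)/V$, eq.~\eqref{exact} gives $\|PH_0\psi\|\le C\|\widehat H\psi\|$. By \eqref{comm}, $\|(1-P)H_0\psi\|\le CV\|P_*\psi\|\le C\|\xi^2\psi\|$. Altogether,
\begin{equation}\label{second}
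\|\psi\|_1+\|\xi^2\psi\|\le C\|\widehat H\psi\|\qquad(\psi\text{ physical}).
\end{equation}

\bigskip

\emph{The fourth step is to turn the vacuons into bosons.} Here Ferrari's labels are the natural ones. For each pair $\pm\bk$, set
\[
\eta_\bk=B^\dagger_\bk B_\bk-B^\dagger_{-\bk}B_{-\bk},\qquad S_\bk=\min\big(B^\dagger_\bk B_\bk,\,B^\dagger_{-\bk}B_{-\bk}\big).
\]
Since $\eta_\bk=\beta^\dagger_\bk\beta_\bk-\beta^\dagger_{-\bk}\beta_{-\bk}$, it commutes with $P$ and $H_c$. Define $A_\bk|S,\eta\rangle=\sqrt S\,|S-1,\eta\rangle$ on the occupation number states of the pair. The $A_\bk$ are exact Bose operators, they commute with all $\eta_\bk$, and
\begin{equation}\label{HPr}
B_\bk B_{-\bk}=\sqrt{1+|\eta_\bk|+S_\bk}\;A_\bk,\qquad H_0={\sum}'\big(E|\eta_\bk|+\omega A^\dagger_\bk A_\bk\big).
\end{equation}
This is a representation of Holstein--Primakoff type \cite{HoP}.

Write $\Phi(f)=\sum'f_\bk(A_\bk+A_\bk^\dagger)$. In terms of the $B_\bk$,
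\begin{align*}
\xi&={\sum}'f_\bk(B_\bk B_{-\bk}+\text{h.c.})-V^{-1/2}\sum(w_+^2+w_-^2)B^\dagger_\bk B_\bk,\\
\zeta&={\sum}'g_\bk(B_\bk B_{-\bk}+\text{h.c.})+V^{-1/2}\sum vw\,B^\dagger_\bk B_\bk .
\end{align*}
The sequences $f,g$ are $O(1)$ in $\ell^2$ and $O(V^{-1/2})$ in $\ell^\infty$. In particular $\|\Phi(f)\psi\|+\|\Phi(g)\psi\|\le C\|\psi\|_{1/2}$.

The remainder $L=\sum'f_\bk(B_\bk B_{-\bk}-A_\bk)$ lowers $\cN$ by 2. From $(\sqrt{1+x}-1)^2\le x$ and the Schwarz inequality, $|\langle\phi,L\psi\rangle|\le\|f\|_\infty\|\cN^{1/2}\phi\|\|\cN^{1/2}\psi\|$. The same holds for $g$, and so
\begin{equation}\label{bos}
\|(\xi-\Phi(f))\psi\|+\|(\zeta-\Phi(g))\psi\|\le CV^{-1/2}\|\psi\|_1 .
\end{equation}

Next consider $J$. On the physical space $|\ell(N_{in})-1/2|\le C(1+|\xi|)/\sqrt V$, as one sees by treating $N_{in}\ge\rho_0V/2$ and $N_{in}<\rho_0V/2$ separately. By \eqref{CV} and \eqref{Zphys}, replacing $\ell$ by $1/2$, and then $Q$ by $\langle Q\rangle_0$, changes $\langle\phi,J\psi\rangle$ by at most $CV^{-1/2}\|\phi\|_{1/2}\|\psi\|_{1/2}$. What is left is the constant $\langle Q\rangle_0/V=-(\rho_0/4)\int v^2/E$. We therefore define
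\begin{equation}\label{Heff}
\He=H_0+\Phi(f)\Phi(g)-\frac{\rho_0}4\int\frac{v^2}E .
\end{equation}
Write $\langle\xi\phi,\zeta\psi\rangle-\langle\Phi(f)\phi,\Phi(g)\psi\rangle$ as $\langle(\xi-\Phi(f))\phi,\zeta\psi\rangle+\langle\Phi(f)\phi,(\zeta-\Phi(g))\psi\rangle$, and use \eqref{Zphys} and \eqref{bos}. For physical $\phi,\psi$ this gives
\begin{equation}\label{compare}
|\langle\phi,(H-\He)\psi\rangle|\le CV^{-1/2}\big(\|\phi\|_1\|\psi\|_{1/2}+\|\phi\|_{1/2}\|\psi\|_1\big).
\end{equation}
The operator $\He$ is the counterpart for $H_c$ of Anderson's random phase approximation for fermion pairing \cite{And}.

To see that $\He$ is stable, write $g=\kappa f+h$ with $h=\T v/(E\sqrt V)$. Inequality \eqref{R} at $\lambda=1$ gives
\begin{equation}\label{h}
{\sum}'\frac{h^2}\omega=\int\frac{v^2\T^2}{4E^3}=\frac1{\rho_0^2}\int R_1\le\frac78\,\kappa .
\end{equation}
Completing a square and using the Schwarz inequality,
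\begin{equation}\label{Opos}
2(fg^T+gf^T)\ge-\frac{hh^T}\kappa\ge-\frac78\,\omega,\qquad\text{so}\qquad\Omega^2\ge\frac{\omega^2}8 .
\end{equation}
In the same way, since $\Phi(f)$ and $\Phi(h)$ commute,
\[
\Phi(f)\Phi(g)\ge-\frac{\Phi(h)^2}{4\kappa}\ge-\frac1\kappa\Big({\sum}'\frac{h^2}\omega\Big){\sum}'\omega A^\dagger_\bk A_\bk-\frac{\|h\|_2^2}{2\kappa}\ge-\frac78H_0-C .
\]
After enlarging $C_0$, we have $\hHe:=\He+C_0\ge H_0/8+1$.

Now repeat the argument \eqref{dc} with $\Phi(f)$ in place of $\xi$, on finite combinations of occupation number states. The double commutator is the number $-2\sum'\omega f^2=O(1)$. We obtain $\|\Phi(g)\Phi(f)\phi\|\le C\|\hHe\phi\|$, and so
\begin{equation}\label{secondeff}
c\|\phi\|_1\le\|\hHe\phi\|\le C\|\phi\|_1 .
\end{equation}
These bounds stay uniform when $\Phi(f)\Phi(g)$ is multiplied by a number in $[0,1]$. Finitely many applications of the Kato--Rellich theorem then show that $\He$ is self-adjoint on the domain of $H_0$.

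To diagonalize it, first set $f=g=0$ for $k>\Lambda$. The coupled modes then form a finite system of oscillators. With $A_\bk=(\mathsf x_\bk+i\mathsf p_\bk)/\sqrt2$, its Hamiltonian is
\[
\tfrac12\,\mathsf p^T\omega\,\mathsf p+\tfrac12\,\mathsf x^T\big[\omega+2(fg^T+gf^T)\big]\mathsf x-\tfrac12\mathrm{Tr}\,\omega .
\]
The normal frequencies are the eigenvalues of $\Omega$, and the ground state energy is
\[
\frac12\mathrm{Tr}(\Omega-\omega)=\frac1{2\pi}\int_0^\infty\ln\frac{\det(\Omega^2+y^2)}{\det(\omega^2+y^2)}\,\mathrm dy .
\]
The perturbation has rank two, so the ratio is a $2\times2$ determinant. It equals $D(iy)$ of eq.~\eqref{D}, with the sums cut off at $\Lambda$.

As $\Lambda\to\infty$, the cutoff changes $\hHe$ and $\Omega^2$ by forms whose relative bound tends to zero. Their eigenvalues therefore converge, by min-max. The integral converges by dominated convergence: $D(iy)\ge1/64$ by \eqref{Opos}, $|D-1|\le2\Pi_1+\Pi_0\Pi_2$, and each $\Pi_l(iy)$ is bounded and integrable in $y$. Hence the eigenvalues of $\He$ are exactly the numbers $e_1+X$ of eq.~\eqref{levels}. Also $|e_1|\le C$, since $-C_0\le e_1\le\langle\He\rangle_0$.

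\bigskip

\emph{The last step is to compare the two spectra.} Fix a sector $\eta=(\eta_\bk)$. Let $\nu$ and $\mu$ be the $m$-th eigenvalues of $\widehat H$ and $\hHe$ in it.

A unit vector $\psi$ in the span of the first $m$ eigenvectors of $\widehat H$ has $\|\psi\|_{1/2}^2\le\|\psi\|_1\le C\nu$, by \eqref{second}. Then \eqref{compare} and min-max give
\begin{equation}\label{low}
\mu\le\nu+C\nu^{3/2}V^{-1/2}.
\end{equation}

Conversely, let $\mu\le cV$ with $c$ small, and let $\phi$ be a unit vector in the span of the first $m$ eigenvectors of $\hHe$. By \eqref{secondeff} and \eqref{cut}, $\|P\phi\|_1\le C\mu$ and $\|(1-P)\phi\|\le C\mu/V\le1/2$. So $P$ is injective on this span, and
\[
\big|\langle P\phi,\hHe P\phi\rangle-\langle\phi,\hHe\phi\rangle\big|\le\|(1-P)\phi\|\big(\|\hHe\phi\|+\|\hHe P\phi\|\big)\le\frac{C\mu^2}V .
\]
Using the vectors $P\phi$ as trial states, \eqref{compare} gives
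\begin{equation}\label{up}
\nu\le\mu+C\mu^{3/2}V^{-1/2}.
\end{equation}
If instead $\nu$ is a small enough multiple of $V$, then \eqref{low} shows that $\mu\le cV$, and \eqref{up} again applies.

The resolvents can be compared in the same way. For unit vectors $\psi',\phi'$, put $\psi=\widehat H^{-1}P\psi'$ and $\phi=\hHe^{-1}\phi'$. Then
\begin{align*}
\langle\psi',(\widehat H^{-1}P-\hHe^{-1})\phi'\rangle={}&\langle\psi,(\He-H)P\phi\rangle\\
&+\langle\hHe\psi-\psi',(1-P)\phi\rangle .
\end{align*}
The norms $\|\psi\|_1$, $\|\phi\|_1$ and $\|P\phi\|_1$ are bounded. By \eqref{compare} and \eqref{cut}, the right side is $O(V^{-1/2})$. We have proved:

\medskip
\noindent(A) \emph{Assume \eqref{hyp}. In any sector $\eta$, let $\mathcal E_1\le\mathcal E_2\le\dots$ be the eigenvalues of $H_c$, and let $X_1\le X_2\le\dots$ be the numbers $X$ of eq.~\eqref{levels}, both counted with multiplicity. There are constants $c,C$, independent of $N$, $\eta$ and $m$, such that for all large $N$}
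\begin{equation}\label{main}
\big|\mathcal E_m-(E_{in}+Ve+e_1+X_m)\big|\le C\,\frac{(1+X_m)^{3/2}}{\sqrt N}
\end{equation}
\emph{whenever $X_m\le cN$ or $\mathcal E_m-E_{in}-Ve\le cN$. Moreover,}
\begin{equation}\label{res}
\big\|(H+C_0)^{-1}P-(\He+C_0)^{-1}\big\|\le CN^{-1/2}.
\end{equation}

\bigskip

We now draw the consequences for the lowest excitations. Let $\Delta=\inf E(\bk)\ge\gamma/\sqrt2$. By (A), the ground state is nondegenerate and the gap above it is $\min(\Delta,\Omega_1)+O(N^{-1/2})$. By \eqref{Opos}, $\Omega_1\ge\Delta/\sqrt2$. If $v\ge0$, then $t\ge1$ and $R_1\le\sigma(1+t)/4t^2\le\sigma/2$. The constant $7/8$ in \eqref{h} then improves to $1/2$, so that $\Omega_1\ge\sqrt2\,\Delta$.

The form $\Omega^2-\omega^2$ has at most one positive and one negative direction. If $\omega_j$ are the ordered values of $2E$, min-max gives $\omega_{j-1}\le\Omega_j\le\omega_{j+1}$, with $\omega_0=0$. In the TL, the $\Omega_j$ with $j\ge2$ therefore fill $[2\Delta,\infty)$, and only $\Omega_1$ can stay below.

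It does not stay below if
\begin{equation}\label{weak}
\rho\,[v(\bz)-v(\bk)]\le\T(k)\quad\text{for all }\bk,
\end{equation}
which holds at low density when $|u|$ has a finite second moment. Indeed, under \eqref{weak},
\[
E^2-E(\bz)^2=\T(\T+2\rho_0v)+2\gamma\big[\T+\rho_0(v-v(\bz))\big]\ge\T(\T+2\rho_0v).
\]
Thus $\Delta\to E(\bz)$. With $z=2E(\bz)$,
\[
{\sum}'\frac{h^2\omega}{\omega^2-z^2}\le\frac1{\rho_0^2}\int\sigma\,\frac{(1+t)\T}{4(\T+2\rho_0v)}\le\kappa .
\]
For the last inequality, note that $\T/(\T+2\rho_0v)\le t^{-2}$ and $t\ge1$ where $v\ge0$, while $\T/(\T+2\rho_0v)\le2$ and $t\le1$ where $v<0$. Hence $hh^T/\kappa\le\omega-z^2/\omega$, and \eqref{Opos} gives $\Omega_1\ge2E(\bz)$.

The other alternative occurs as well. Choose numbers $0<\gamma<\Delta$ and prescribe the product $\rho_0v=\max(\Delta^2-a^2,0)/2a$. This fixes $E=\max(a,\Delta)$, $w$, $n$ and $\sigma$. Setting $\rho_0=\gamma^{-1}\int\sigma$ and $\rho=\rho_0+\int n$, with TL integrals, defines a density and a function $v\ge0$ satisfying \eqref{hyp} and \eqref{sc}. On the ball $a<\Delta$, $\omega$ tends uniformly to $2\Delta$, while $\sqrt Vf$ and $\sqrt Vg$ tend to linearly independent functions. Take a continuous even trial function, supported in this ball, whose overlaps with these two functions have opposite signs. Its Rayleigh quotient in \eqref{Omega} shows that $\limsup\Omega_1<2\Delta$. Hence:

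\medskip
\noindent(B) \emph{For large $N$, $H_c$ has a unique ground state and a gap of at least $\gamma/2-O(N^{-1/2})$. If $v\ge0$, the gap tends to $\Delta$. In the TL the vacuon frequencies fill $[2\Delta,\infty)$, and at most one lies below. Such a bound vacuon exists for some $v\ge0$. Under \eqref{weak} there is none, and the gap tends to $\sqrt{\gamma(\gamma+2\rho_0v(\bz))}$.}
\medskip

The gap is not negligible in the dilute gas. Let $d=3$, $v(\bz)>0$, assume \eqref{weak}, and send $\rho\to0$ after the TL. By \eqref{sigma} and dominated convergence, $\gamma/\rho_0\to I:=\int v^2/2\T$. Likewise $\rho_0/\rho\to1$, because $n/\rho_0\le(\rho_0/\gamma)(\gamma/a)v^2/\T$. The gap is therefore asymptotic to $\rho\sqrt{I(I+2v(\bz))}$, which has the same order in $\rho$ as the mean-field energy $\rho v(\bz)$.

\bigskip

It remains to ask what a probe would see. Bragg spectroscopy and the first-order scattering of a foreign particle both couple to the density mode $\varrho_\bq=V^{-1/2}\sum_\bk b^\dagger_{\bk+\bq}b_\bk$, with $\bq\ne\bz$. In \cite{Fer}, resonances at $\epsilon(q)(1+2S)$ were predicted, together with a corresponding sequence of critical velocities. Statement (A) allows us to compute the response of $H_c$.

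Let $\Psi$ and $\Theta$ be the ground states of $H_c$ and $\He$. The vacuon part of $\He$ does not depend on $\eta$. Let $\Theta_\bq$ and $\Theta_{\bk,\bk'}$ be the eigenvectors with the same vacuon state as $\Theta$, and with one or two QPs of the indicated momenta. By \eqref{res} and the gap, $\|\Psi-\Theta\|\le CV^{-1/2}$ for a suitable phase. By \eqref{second} and \eqref{secondeff}, the norms $\|\Psi\|_1$, $\|\xi^2\Psi\|$ and $\|\Theta\|_1$ are bounded. Interpolation gives $\|\Psi-\Theta\|_{1/2}\le CV^{-1/4}$.

The terms of $\varrho_\bq$ containing the zero mode are $\beta^\dagger_\bq\sqrt{N_{in}/V}+\beta_{-\bq}\sqrt{(N_{in}+1)/V}$. Both roots differ from $\sqrt{\rho_0}$ by at most $C(1+|\xi|)/\sqrt V$. Replacing them by $\sqrt{\rho_0}$ changes $\varrho_\bq\Psi$ by a vector of squared norm at most
\[
\frac CV\sum_\pm\|(\beta^\dagger_{\pm\bq}\beta_{\pm\bq}+1)\Psi\|\,\|(\xi^2+1)\Psi\|\le\frac CV .
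\]
In the other terms, the part that conserves $\cN$ is bounded by $C\cN/\sqrt V$. Using \eqref{pair} to replace $\Psi$ by $\Theta$, we find
\begin{gather*}
\varrho_\bq\Psi=\Big[\sqrt{\rho_0w(\bq)}\,(B^\dagger_\bq+B_{-\bq})+G^\dagger_\bq+G_{-\bq}\Big]\Theta+O(V^{-1/4}),\\
G_\bq=V^{-1/2}\sum_{\bk+\bk'=\bq}w_+(\bk)w_-(\bk')B_\bk B_{\bk'} .
\end{gather*}

Commuting $A_\bq$ through $\He$ gives
\[
(\He-e_1+\omega_\bq)A_\bq\Theta=-\big[f_\bq\Phi(g)+g_\bq\Phi(f)\big]\Theta ,
\]
so $\langle\Theta,S_\bq\Theta\rangle\le C/V$. This average bounds both $\|B_{-\bq}\Theta\|^2$ and $\|B^\dagger_\bq\Theta-\Theta_\bq\|^2$.

For $\bk+\bk'=\bq$ and $\bk\ne\bk'$, the vectors $B^\dagger_\bk B^\dagger_{\bk'}\Theta-\Theta_{\bk,\bk'}$ and $B_{-\bk}B_{-\bk'}\Theta$ have norm at most $\|(S_\bk+S_{\bk'})\Theta\|$. Different unordered pairs $\{\bk,\bk'\}$ lead to orthogonal $\eta$ sectors. These errors therefore add up to a squared norm at most $C\|\cN\Theta\|^2/V$. The term $\bk=\bk'$, if present, is $O(V^{-1/2})$. With $W(\bk,\bk')=w_+(\bk)w_-(\bk')+w_-(\bk)w_+(\bk')$, we arrive at
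\[
\varrho_\bq\Psi=\sqrt{\rho_0w(\bq)}\,\Theta_\bq+V^{-1/2}\sum_{\{\bk,\bk'\}:\,\bk+\bk'=\bq}W(\bk,\bk')\,\Theta_{\bk,\bk'}+O(V^{-1/4}).
\]

The right side is an expansion in orthonormal eigenvectors of $\He$. By \eqref{res} and polynomial approximation, $\|\varphi(H)P-\varphi(\He)\|\to0$ for every continuous $\varphi$ vanishing at infinity. The ground state energies of $H$ and $\He$ are bounded and differ by $O(N^{-1/2})$, and the total weight $\|\varrho_\bq\Psi\|^2$ converges. Passing from sums to integrals, we conclude:

\medskip
\noindent(C) \emph{In the TL, along nonzero lattice momenta tending to $\bq$, the distribution of the excitation energy $X$ in the vector $\varrho_\bq\Psi$ converges weakly to}
\begin{align}
&\rho_0w(\bq)\,\delta\big(X-E(\bq)\big)\nonumber\\
&\quad+\frac12\int\frac{\mathrm d\bk}{(2\pi)^d}\,W(\bk,\bq-\bk)^2\,\delta\big(X-E(\bk)-E(\bq-\bk)\big).\label{bragg}
\end{align}
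\emph{The total weight of the eigenvectors of $\He$ with some $s_j\ne0$ tends to zero.}
\medskip

If $u$ has finite range, $E(\bk)+E(\bq-\bk)$ is real analytic and not constant. Its level sets then have measure zero, and the second term of \eqref{bragg} contains no sharp line. In particular there is no line at $3E(\bq),5E(\bq),\dots$, and no first-order channel in which a QP is emitted together with vacuons.

\bigskip

In conclusion, eq.~\eqref{main} determines the spectrum of $H_c$, with all modes coupled and at fixed density, with vanishing absolute error for $X=o(N^{1/3})$ and vanishing relative error for $0<X=o(N)$. The division of the excitations into QPs and vacuons proposed in \cite{Fer} survives, but their energies are $E(\bk)$ and $\Omega_j$ rather than $\epsilon$ and $2\epsilon$, and the vacuons do not appear in the linear density response. The hypotheses \eqref{hyp} exclude contact potentials, and where $v<0$ they are stronger, by a factor 2, than the condition that $\epsilon$ be real. All the results concern $H_c$. The full Hamiltonian $H_{bos}$ is expected to be gapless \cite{HuP}, and (B) shows that its long-wavelength phonons cannot be recovered by solving the truncated model exactly.

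\end{document}
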